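\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\sv}{\boldsymbol{s}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{Snapshot compressed sensing: the exact worst-case distortion}
\author{Claude}
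\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snapshot compressed sensing (CS) system multiplies $B$ frames by masks and records their sum. Jalali and Yuan considered signals of amplitude range $\rho$ that can be compressed at rate $r$ and distortion $\delta$. They proved that Gaussian masks allow recovery with a distortion that exceeds $\delta$ by a term of order $\rho^2\sqrt{Br}$, and later bounds for other masks keep this square-root form. In this paper, the best possible guarantee in terms of these parameters is determined exactly, in the limit of large frames. It is given by a single-letter formula that holds for every mask and noise distribution that is i.i.d.\ across pixels. Both achievability and converse hold with exponentially small exceptional probability. For noiseless Gaussian masks and $B\ge2$, the formula is shown to be of order $\min\{\rho^2,(\delta+\rho^2Br)/\log(2+\rho^2Br/\delta)\}$, and no other mask distribution improves this order. For codes of $\alpha$-dimension $\alpha$, its high-resolution limit is exactly a fraction $\min\{1,B\alpha\}$ of its value for unstructured signals. Improved explicit bounds are also derived for compressible signal pursuit, for binary masks, and for projected gradient descent.
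\end{abstract}

\section{Introduction}
\subsection{Problem statement}
Coded-aperture video and spectral cameras \cite{survey} acquire $B$ frames of $n$ pixels each in one exposure. If the frames are stacked into $\xv\in\mathbb{R}^{nB}$, the camera records
\begin{equation}\label{eq:model}
\yv=\Hm\xv+\zv,\qquad \Hm=[\Dm_1,\ldots,\Dm_B],
\end{equation}
where the masks $\Dm_i\in\mathbb{R}^{n\times n}$ are diagonal and $\zv$ is noise. Recovering $\xv$ from $\yv$ is the snapshot compressed sensing (CS) problem. Each measurement involves a single pixel location, so the theory of dense sensing matrices does not apply.

Jalali and Yuan \cite{JY} analyzed this problem by describing the signal class through a lossy compression code. Suppose that the entries of $\xv$ lie in $[-\rho/2,\rho/2]$ and that the code has rate $r$ bits per entry and distortion $\delta$. Let
\[
R\triangleq Br\ln 2
\]
be its rate in nats per measurement. For i.i.d.\ Gaussian masks and no noise, their main result \cite[Theorem 1]{JY} can be written as follows. For $t>0$, the codeword $\hat\xv$ that best fits the measurements satisfies
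\begin{equation}\label{eq:JY}
\frac1{nB}\|\xv-\hat\xv\|_2^2\le\delta+\frac{32}{3}\rho^2\sqrt{R+t}
\end{equation}
with probability at least $1-2\e^{-nt}$. This is better than the trivial bound $\rho^2$ only if $Br<0.013$. It also becomes useless for accurate codes, whose rate typically grows as $\delta\to0$. In this paper, we find the function of $(R,\delta)$ that should replace the right side of \eqref{eq:JY}.

\subsection{Contributions of this paper}
We answer three questions.
\begin{itemize}
\item[1)] What is the smallest distortion that can be guaranteed from the rate and distortion of a code?
\item[2)] How does it depend on the number of frames and on the masks?
\item[3)] How much of the improvement is available to an efficient algorithm?
\end{itemize}
Our main result, Theorem \ref{thm:main}, settles the first question. The answer is a function $\Delta(R,\delta)$ defined by an optimization over a single pixel. It can be attained for every signal class, and there are classes for which no recovery method does better.

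Theorems \ref{thm:csp}--\ref{thm:binary} address the second question. For noiseless Gaussian masks and $B\ge2$, $\Delta$ is within absolute constant factors of
\begin{equation}\label{eq:Phi}
\Phi(R,\delta)\triangleq\min\Big\{\rho^2,\ \frac{\delta+\rho^2R}{\ln(2+\rho^2R/\delta)}\Big\},
\end{equation}
and we find its exact limit as $\delta\to0$. For the third question, Theorem \ref{thm:pgd} shows that one step of projected gradient descent achieves a distortion of order $\delta+\rho^2R$.

\subsection{Related work}
Compression-based recovery was introduced for dense matrices by Jalali and Maleki \cite{JM} and was adapted to snapshot CS in \cite{JY}. The closest later work is by Zhao and Jalali \cite{ZJ}, who treat binary masks. For i.i.d.\ $\mathrm{Bern}(p)$ entries and large $n$, their distortion bound \cite[Theorem 4.1]{ZJ} reads, in our normalization,
\begin{equation}\label{eq:ZJ}
\kappa\delta+\frac{\rho^2B}{p(1-p)}\sqrt{2Br},\qquad \kappa\triangleq1+\frac{Bp}{1-p}.
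\end{equation}
There are extensions to untrained networks \cite{ZCYJ} and to saturating detectors \cite{ZJsat}. In all of these bounds the squared error grows like the square root of the model complexity. To our knowledge, no matching converse was available.

Several of our tools come from other areas. Bounding a risk by a covering entropy through a sequential argument goes back at least to Yang and Barron \cite{YB}. Our recovery method adapts exploration by optimization from online learning \cite{LS,LG,FRSS}, where a minimax theorem turns a Bayesian information inequality into an exponential weights update. Our converse rests on soft covering \cite{Wyner,Cuff}. The related fact that a good code used above capacity gives no extrinsic information about its symbols is due to Peleg, Sanderovich and Shamai \cite{PSS}. Our high-resolution analysis is a finite-scale relative of the energy method for projections \cite{Kaufman} and of almost-sure embedding theorems \cite{BGS}. Estimation by a single projection of $\Hm^\top\yv$ was studied for dense matrices in \cite{PVY}.

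\subsection{Notation}
Let $\K=[-\rho/2,\rho/2]^B$. We regard a signal $\xv$ as an element $(x_1,\ldots,x_n)$ of $\K^n$, where $x_j$ lists the $B$ values at pixel $j$. Likewise, $A_j\in\mathbb{R}^B$ lists the $j$th diagonal entries of the masks, so that $(\Hm\xv)_j=\langle A_j,x_j\rangle$. Unmarked vector norms are Euclidean, and
\[
\ell(a,b)=\frac1B\|a-b\|^2,\qquad d(\xv,\cv)=\frac1n\sum_{j=1}^n\ell(x_j,c_j),\qquad \mmse(X|W)=\E\,\ell(X,\E[X|W]).
\]
Entropy $H$ and mutual information $I$ are in nats, while $\log$ has base 2. The set of probability measures on $\mathcal X$ is $\mathcal P(\mathcal X)$.

\subsection{Paper organization}
Section \ref{sec:limits} states the main theorem and evaluates it for Gaussian and binary masks. Section \ref{sec:pgd} treats projected gradient descent. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:end} lists what remains open.

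\section{Limits of compression-based snapshot CS}\label{sec:limits}
\subsection{Data compression}
A compression code enters our results only through its codebook.

\begin{definition}
A compact set $\Q\subset\K^n$ is an \emph{$(n,R,\delta)$-class} if there is a codebook $\C\subset\K^n$ with $|\C|\le\e^{nR}=2^{nBr}$ such that $\min_{\cv\in\C}d(\xv,\cv)\le\delta$ for every $\xv\in\Q$.
\end{definition}

This is the signal model of \cite{JY}. The requirement $\C\subset\K^n$, which is also used in the proofs there, costs nothing, because clipping a codeword cannot increase the distortion. Our measurement model is more general than \eqref{eq:model}.

\begin{assumption}\label{ass}
The pairs $(A_j,z_j)$ are i.i.d.\ copies of a pair $(A,Z)$ with an arbitrary known law on $\mathbb{R}^B\times\mathbb{R}$. The measurements are $y_j=\psi(\langle A_j,x_j\rangle+z_j)$, where $\psi:\mathbb{R}\to\mathbb{R}$ is a known continuous function.
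\end{assumption}

This covers Gaussian and binary masks, masks that are dependent across frames, additive noise, and clipping. In the \emph{noiseless Gaussian model}, $A$ is standard normal and $\yv=\Hm\xv$. A \emph{recovery map} is any measurable function $\hat\xv$ of the observations $O_j=(A_j,y_j)$, $j=1,\ldots,n$.

\subsection{Optimal compression-based recovery}
Call a triple of random variables $(U,V,X)$ \emph{admissible} if it is independent of $(A,Z)$, both $V$ and $X$ lie in $\K$, and both $U$ and $V$ take finitely many values. Let $O=(A,\psi(\langle A,X\rangle+Z))$. For $R,\delta\ge0$, define
\begin{equation}\label{eq:Delta}
\Delta(R,\delta)\triangleq\sup\big\{\mmse(X|O,U):\ I(V;O|U)\le R,\ \E\,\ell(X,V)\le\delta\big\},
\end{equation}
where the supremum is over admissible triples. Here $X$ represents one pixel of the signal, $V$ represents the same pixel of its codeword, and $U$ is a time-sharing variable.

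\begin{theorem}\label{thm:main}
Fix $B$, $\rho$, a model satisfying Assumption \ref{ass}, and $R,\delta,\epsilon>0$. There are $\zeta>0$ and $n_0$, depending only on these data, such that the following hold.
\begin{itemize}
\item[i)] For every $n$ and every $(n,R,\delta)$-class $\Q$, there is a recovery map, which depends on $\Q$ only through its codebook, such that for all $\xv\in\Q$,
\[
\Pr\big(d(\xv,\hat\xv)>\Delta(R,\delta)+\epsilon\big)\le\e^{-\zeta n}.
\]
\item[ii)] For every $n\ge n_0$, there is an $(n,R,\delta)$-class $\Q$ such that, for every recovery map, some $\xv\in\Q$ satisfies
\[
\Pr\big(d(\xv,\hat\xv)\le\Delta(R,\delta)-\epsilon\big)\le\e^{-\zeta n}.
\]
\end{itemize}
\end{theorem}

Sections \ref{pf:ach} and \ref{pf:conv} contain the proof. Part ii) means that, for large $n$, no valid guarantee that depends on the class only through $(B,\rho,r,\delta)$ can be smaller than $\Delta$. A particular class may of course be easier than the worst one.

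The rate constraint in \eqref{eq:Delta} involves $I(V;O|U)$, and not the quantity $I(V;X|U)$ of rate-distortion theory. The reason is that a random codebook of rate just above $I(V;O|U)$ already makes the measurements look as if the pixels were independent. Knowing such a codebook is of no help to the receiver.

\subsection{Gaussian masks}
We first return to compressible signal pursuit (CSP), the estimator in \eqref{eq:JY}:
\begin{equation}\label{eq:csp}
\hat\xv\in\arg\min_{\cv\in\C}\|\yv-\Hm\cv\|.
\end{equation}
Define
\[
\Psi(R,\delta)\triangleq\inf_{s>0}\frac{s\delta+2\rho^2R}{\ln(1+s)}.
\]

\begin{theorem}\label{thm:csp}
Let $\xv$ belong to an $(n,R,\delta)$-class, let the mask entries be i.i.d.\ $\mathcal N(0,1)$, and let $\yv=\Hm\xv+\zv$ with $\|\zv\|\le\sqrt n\,\sigma_z$. For $t>0$, put $\delta_t=(\sqrt\delta+\rho\sqrt{2t}+2\sigma_z/\sqrt B)^2$. With probability at least $1-2\e^{-nt}$, every solution of \eqref{eq:csp} satisfies
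\[
d(\xv,\hat\xv)\le\Psi(R+t,\delta_t).
\]
\end{theorem}

See Section \ref{pf:csp} for the proof.

\begin{remark}
Theorem \ref{thm:csp} improves \eqref{eq:JY} for every $n$, with the same estimator and the same probability. Indeed, $\ln(1+s)\ge s/(1+s)$ gives $\Psi(R,\delta)\le(\sqrt\delta+\rho\sqrt{2R})^2$. For $\sigma_z=0$, our bound is therefore at most $(\sqrt\delta+\rho\sqrt{8(R+t)})^2$. If \eqref{eq:JY} is nontrivial, then $\delta\le\rho^2$ and $\sqrt{R+t}\le3/32$, and this is less than $\delta+7\rho^2\sqrt{R+t}$. The gain can be much larger. For $B=8$, $r=0.002$, $\delta=10^{-4}\rho^2$ and $t\to0$, the bound \eqref{eq:JY} exceeds $\rho^2$, while $s=60$ gives $\Psi<0.007\rho^2$.
\end{remark}

The next theorem shows that Gaussian masks combined with CSP are optimal up to an absolute constant.

\begin{theorem}\label{thm:order}
Let $B\ge2$ and $R,\delta>0$, and let $\Phi$ be as in \eqref{eq:Phi}. Every model satisfying Assumption \ref{ass} has $\Delta(R,\delta)\ge\Phi(R,\delta)/82$. In the noiseless Gaussian model,
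\[
\Delta(R,\delta)\le\min\{\rho^2,\Psi(R,\delta)\}\le3\,\Phi(R,\delta).
\]
\end{theorem}

This is proved in Section \ref{pf:order}. As a consequence, we obtain, up to constants, the number of frames that one snapshot can carry, which is the second question posed in \cite{JY}.

\begin{corollary}\label{cor:B}
Let $B\ge2$, and consider a target distortion $D$ with $\delta<D<\rho^2/75$. In the noiseless Gaussian model,
\[
B\le\frac{D}{2\rho^2r}\log\frac{D}{\e\delta}
\quad\Longrightarrow\quad\Delta(R,\delta)\le D\quad\Longrightarrow\quad
B\le\frac{75D}{\rho^2r}\log\frac{13D}{\delta}.
\]
The second implication holds in every model satisfying Assumption \ref{ass}.
\end{corollary}
\begin{proof}
For the first implication, take $s=D/\delta-1$ in $\Psi$. For the second, use \eqref{eq:k} below with $k=\lfloor\frac52\sqrt{D/\delta}\rfloor+1$. The first two terms of the minimum there exceed $75D$. Hence $\rho^2R\le75D\ln k^2$, and $k^2\le13D/\delta$.
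\end{proof}

By comparison, \eqref{eq:JY} allows only on the order of $D^2/(\rho^4r)$ frames.

For accurate codes, the leading constant can also be identified. Let $\Delta_{\max}=\sup_X\mmse(X|O)$, where $X$ ranges over all $\K$-valued variables independent of $(A,Z)$. This is the value of \eqref{eq:Delta} when no structure is imposed.

\begin{theorem}\label{thm:hires}
Consider the noiseless Gaussian model with $B\ge2$, and put $L=\ln(\rho^2/\delta)$. There is a constant $C$, depending only on $B$, such that for all $R\ge0$ and $L\ge3$,
\[
\Big|\Delta(R,\delta)-\Delta_{\max}\min\Big\{1,\frac{2R}{L}\Big\}\Big|\le C\rho^2\,\frac{\ln L}{L}.
\]
Moreover,
\[
\max\Big\{\frac1{75},\ \frac14-\frac{2+\ln B}{B}\Big\}\le\frac{\Delta_{\max}}{\rho^2}\le\frac14-\frac1{4B}.
\]
\end{theorem}

Section \ref{pf:hires} gives the proof. A family of codes with rates $r(\delta)$ has $\alpha$-dimension $\alpha=\limsup_{\delta\to0}2r(\delta)/\log(1/\delta)$ \cite{JM,JY}. Along such a family, $\limsup 2R/L=B\alpha$, which yields the following.

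\begin{corollary}\label{cor:alpha}
In the setting of Theorem \ref{thm:hires}, a family of codes of $\alpha$-dimension $\alpha$ satisfies
\[
\limsup_{\delta\to0}\Delta\big(Br(\delta)\ln2,\delta\big)=\min\{1,B\alpha\}\,\Delta_{\max}.
\]
\end{corollary}

For large $B$ and $B\alpha<1$, the guarantee supplied by an increasingly accurate code thus settles near $\rho^2B\alpha/4$. The bound of \cite[Corollary 1]{JY} for this regime is $\delta+8\rho^2\sqrt{\log(1/\delta)/\eta}$, with $\eta$ at most about $1/(B\alpha)$, and it diverges as $\delta\to0$. Corollary \ref{cor:alpha} also separates snapshot CS from dense CS, where the error vanishes once the sampling rate is large enough relative to $\alpha$ \cite{JM}.

\subsection{Binary masks}
Theorem \ref{thm:main} also gives the optimal guarantee for the masks used in hardware. It can be bounded explicitly as follows.

\begin{theorem}\label{thm:binary}
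Let the mask entries be i.i.d.\ $\mathrm{Bern}(p)$ with $0<p<1$, and let $\yv=\Hm\xv$. Put $a=\rho^2R/(p(1-p))$, and let $\kappa$ be as in \eqref{eq:ZJ}. Then
\[
\frac{\rho^2}{4}\Big(1-\frac1B\Big)\min\Big\{1,\frac{R}{\ln(B+1)}\Big\}\le\Delta(R,\delta)\le\delta+2\sqrt{\kappa\delta a}+\frac94a.
\]
\end{theorem}

See Section \ref{pf:binary} for the proof.

\begin{remark}
As $R\to0$, the upper bound tends to $\delta$, whereas \eqref{eq:ZJ} tends to $\kappa\delta$. It is smaller than \eqref{eq:ZJ} whenever the latter is at most $\rho^2$. In that case $\kappa\delta\le\rho^2$ and $\sqrt R\le0.15$, so our bound is at most $\delta+1.34\rho^2\sqrt R/(p(1-p))$, while $\sqrt{2Br}>1.69\sqrt R$. Note that \eqref{eq:ZJ} concerns CSP, and our bound concerns the recovery map of Theorem \ref{thm:main}. The lower bound does not involve $\delta$. Hence, with binary masks, the logarithmic gain in \eqref{eq:Phi} cannot exceed the order of $\ln(B+1)$.
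\end{remark}

\section{Efficient compression-based recovery}\label{sec:pgd}
Both recovery methods above go through the whole codebook. The compression-based projected gradient descent of \cite{JY} needs only one call to the code per iteration. With unit step size and $\xv^0=0$, it computes
\begin{equation}\label{eq:pgd}
\sv^{k+1}=\xv^k+\Hm^\top(\yv-\Hm\xv^k),\qquad \xv^{k+1}\in\arg\min_{\cv\in\C}\|\sv^{k+1}-\cv\|.
\end{equation}
As in \cite{JY}, we assume that the code returns a nearest codeword.

\begin{theorem}\label{thm:pgd}
Consider the noiseless Gaussian model, and let $\xv$ belong to an $(n,R,\delta)$-class. For $t>0$, with probability at least $1-2\e^{-nt}$, the iterates \eqref{eq:pgd} satisfy
\[
\sqrt{d(\xv,\xv^k)}\le\sqrt\delta+5\rho\sqrt{2R+t}\qquad\text{for all }k\ge1.
\]
\end{theorem}

This is proved in Section \ref{pf:pgd}. The guarantee of \cite[Theorem 3]{JY} requires $R$ to be at most of order $(\delta/\rho^2)^2$. Theorem \ref{thm:pgd} holds at every rate, and it gives a distortion of order $\delta$ as long as $R$ is at most of order $\delta/\rho^2$. By Corollary \ref{cor:B}, when $B\ge2$ and $\delta/\rho^2$ is small, no method can extend this range by more than a constant factor.

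\section{Proofs of the main results}\label{sec:proofs}
We use the inequalities of Hoeffding and Azuma \cite{BLM}, standard properties of entropy \cite{CT}, and three lemmas. The first two lemmas are known.

\begin{lemma}\label{lem:chaos}
Let $G$ be a standard normal vector and $\Mm$ a symmetric matrix. For $\tau>0$,
\[
\Pr\big(G^\top\Mm G-\operatorname{tr}\Mm>2\|\Mm\|_F\sqrt\tau+2\|\Mm\|_{\rm op}\tau\big)\le\e^{-\tau}.
\]
\end{lemma}
\begin{proof}
Diagonalize $\Mm$. For $0<s<1/(2\|\Mm\|_{\rm op})$, an eigenvalue $\lambda$ contributes $-s\lambda-\frac12\ln(1-2s\lambda)\le s^2\lambda^2/(1-2s|\lambda|)$ to the logarithmic moment generating function. The claim is then the sub-gamma tail bound \cite[Section 2.4]{BLM}.
\end{proof}

\begin{lemma}[Minimax theorem \cite{Fan}]\label{lem:fan}
Let $\mathcal A$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal B$ be a convex set. If $F:\mathcal A\times\mathcal B\to\mathbb{R}$ is continuous and concave in its first argument and convex in its second, then $\inf_{\mathcal B}\max_{\mathcal A}F=\max_{\mathcal A}\inf_{\mathcal B}F$.
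\end{lemma}

By an \emph{admissible pair} $(V,X)$ we mean an admissible triple with constant $U$.

\begin{lemma}\label{lem:concave}
The function $\Delta$ is concave, nondecreasing in each argument, at most $\rho^2/4$, and continuous on $(0,\infty)^2$. Every admissible pair satisfies
\begin{equation}\label{eq:share}
\Delta(R,\delta)\ge\mmse(X|O)\min\Big\{1,\frac{R}{I(V;O)},\frac{\delta}{\E\,\ell(X,V)}\Big\},
\end{equation}
where a ratio with zero denominator is read as $\infty$. For $R,\delta>0$, there are $\lambda,\mu\ge0$ such that every admissible pair satisfies
\begin{equation}\label{eq:dual}
\mmse(X|O)-\lambda I(V;O)-\mu\,\E\,\ell(X,V)\le\gamma\triangleq\Delta(R,\delta)-\lambda R-\mu\delta.
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity is clear, and the estimate $0$ has loss at most $\rho^2/4$. Choosing between two triples by a coin toss that is recorded in $U$ averages all three quantities in \eqref{eq:Delta}. This gives concavity, and hence continuity in the interior. Mixing a given pair with $V=X=0$ gives \eqref{eq:share}. For \eqref{eq:dual}, let $(\lambda,\mu)$ be a supergradient of $\Delta$ at $(R,\delta)$, and use $\mmse(X|O)\le\Delta(I(V;O),\E\,\ell(X,V))$.
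\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part i)}\label{pf:ach}
Take $\lambda,\mu,\gamma$ from Lemma \ref{lem:concave}, and fix a positive integer $m$ with
\begin{equation}\label{eq:m}
\frac{2\lambda+(1+\mu)\rho^2}{m}\le\frac\epsilon2.
\end{equation}
Split $\K$ into $m^B$ equal cubes, and let $\V$ be the set of their centers. Write $[a]$ for a point of $\V$ nearest to $a$. Then
\begin{equation}\label{eq:round}
\ell(x,[a])\le\ell(x,a)+\rho^2/m\qquad\text{for all }x,a\in\K.
\end{equation}
Put $\beta=m^{-B-1}$, so that $|\V|\beta=1/m$.

A \emph{rule} is a pair of continuous maps $\phi:\mathbb{R}^{B+1}\to\K$ and $q:\mathbb{R}^{B+1}\to\mathcal P(\V)$. Given an observation $o$, a rule returns an estimate $\phi(o)$ of the pixel and a distribution $q(\cdot|o)$ for the rounded codeword at that pixel. Let $\E_x$ denote expectation when $X=x$. The next lemma removes the prior from \eqref{eq:dual}.

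\begin{lemma}\label{lem:rule}
For every $\pi\in\mathcal P(\V)$, there is a rule such that, for all $x\in\K$ and $v\in\V$,
\begin{equation}\label{eq:rule}
\E_x\Big[\ell(x,\phi(O))-\lambda\ln\frac{q(v|O)+\beta}{\pi(v)+\beta}\Big]-\mu\,\ell(x,v)<\gamma+\frac{\lambda+\rho^2}{m}.
\end{equation}
The rule can be selected from a finite list by a measurable function of $\pi$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:rule} is convex in $(\phi,q)$. By bounded convergence, it is continuous in $x$. Let $F(P;\phi,q)$ be its integral with respect to $P\in\mathcal P(\K\times\V)$. This set of measures is convex and weakly compact, and $F$ is affine and weakly continuous in $P$. By Lemma \ref{lem:fan}, it suffices to show that $\inf_{\phi,q}F(P;\phi,q)\le\gamma+\lambda/m$ for each $P$.

Let $(X,V)\sim P$, and set $\phi^*(o)=\E[X|O=o]$ and $q^*(v|o)=\Pr(V=v|O=o)$. Continuous functions are dense in $L^1$ of the law of $O$, and the Euclidean projections onto $\K$ and $\mathcal P(\V)$ are continuous. Hence $(\phi^*,q^*)$ is an almost sure limit of rules. Since $\beta>0$, bounded convergence shows that the infimum is at most $F(P;\phi^*,q^*)$.

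We have $\E\ln(q^*(V|O)+\beta)\ge-H(V|O)$. By Jensen's inequality,
\[
\E\ln(\pi(V)+\beta)+H(V)=\E\ln\frac{\pi(V)+\beta}{P_V(V)}\le\ln(1+|\V|\beta)\le\frac1m.
\]
The expected logarithm in $F(P;\phi^*,q^*)$ is therefore at least $I(V;O)-1/m$. Now \eqref{eq:dual} gives $F(P;\phi^*,q^*)\le\gamma+\lambda/m$.

Finally, for a fixed rule, the maximum over $(x,v)$ of the left side of \eqref{eq:rule} is continuous in $\pi$. Each rule thus works on an open set of $\pi$, and finitely many of these sets cover $\mathcal P(\V)$.
\end{proof}

The recovery map is Algorithm \ref{alg}.

\begin{algorithm}[htbp]
\caption{Sequential recovery for snapshot CS}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $\C$ and $O_1,\ldots,O_n$.
\STATE Set $w_1(\cv)=1/|\C|$ for all $\cv\in\C$.
\FOR{$j=1$ to $n$}
\STATE Set $\pi_j(v)=\sum_{\cv:[c_j]=v}w_j(\cv)/\|w_j\|_1$ for all $v\in\V$.
\STATE Let $(\phi_j,q_j)$ be the rule that Lemma \ref{lem:rule} assigns to $\pi_j$.
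\STATE Estimate: $\hat x_j=\phi_j(O_j)$.
\STATE Update: $w_{j+1}(\cv)=w_j(\cv)\,\dfrac{q_j([c_j]\,|\,O_j)+\beta}{\pi_j([c_j])+\beta}$ for all $\cv\in\C$.
\ENDFOR
\STATE \textbf{Output:} $\hat\xv=(\hat x_1,\ldots,\hat x_n)$.
\end{algorithmic}
\end{algorithm}

The total weight starts at $1$ and grows slowly, because
\[
\frac{\|w_{j+1}\|_1}{\|w_j\|_1}=\sum_{v\in\V}\pi_j(v)\frac{q_j(v|O_j)+\beta}{\pi_j(v)+\beta}\le1+\frac1m.
\]
Fix $\xv\in\Q$ and $\cv\in\C$ with $d(\xv,\cv)\le\delta$, and let $h_j=\ln(w_{j+1}(\cv)/w_j(\cv))$. Since $w_{n+1}(\cv)\le\e^{n/m}$ and $w_1(\cv)\ge\e^{-nR}$, we always have
\begin{equation}\label{eq:budget}
\frac1n\sum_{j=1}^nh_j\le R+\frac1m.
\end{equation}

Let $\xi_j=\ell(x_j,\hat x_j)-\lambda h_j$, and let $\bar\xi_j$ be its conditional mean given $O_1,\ldots,O_{j-1}$. These past observations determine $\pi_j$ and are independent of $O_j$. Applying \eqref{eq:rule} with $(x,v)=(x_j,[c_j])$, and then \eqref{eq:round}, gives
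\[
\bar\xi_j\le\gamma+\mu\,\ell(x_j,c_j)+\frac{\lambda+(1+\mu)\rho^2}{m}.
\]
Average over $j$ and use \eqref{eq:budget}, \eqref{eq:m} and $\gamma+\lambda R+\mu\delta=\Delta(R,\delta)$. The result is
\[
d(\xv,\hat\xv)\le\Delta(R,\delta)+\frac\epsilon2+\frac1n\sum_{j=1}^n(\xi_j-\bar\xi_j).
\]
Given the past, $\xi_j$ lies in an interval of length $b=\rho^2+\lambda\ln(1+1/\beta)$. By the Azuma--Hoeffding inequality, the last term exceeds $\epsilon/2$ with probability at most $\exp(-n\epsilon^2/(2b^2))$. The number $b$ depends on neither $n$ nor the class. \qed

\subsection{Proof of Theorem \ref{thm:main}, part ii)}\label{pf:conv}
We draw a random codebook and show that the measurements look memoryless, even when a small random sample of the pixels is revealed along with them. The revealed pixels are then used to evaluate the recovery map. Call a quantity \emph{negligible} if it is at most $C\e^{-\zeta' n}$, where $C,\zeta'>0$ depend on neither $n$ nor the recovery map.

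\emph{1) The class.} By continuity of $\Delta$, there is an admissible triple with
\[
I(V;O|U)<R,\qquad\E\,\ell(X,V)<\delta,\qquad M\triangleq\mmse(X|O,U)\ge\Delta(R,\delta)-\epsilon/4.
\]
Let $S\sim\mathrm{Bern}(\eta)$ be independent of everything else, and put $W=(O,S,SX,SV)$. Then $I(V;W|U)\le I(V;O|U)+\eta H(V)$. We can therefore fix $\eta>0$ and $R'$ with $I(V;W|U)<R'<R$.

Draw $U_1,\ldots,U_n$ i.i.d.\ from $P_U$. Given these, draw $N=\lfloor\e^{nR}\rfloor$ independent codewords $\cv(1),\ldots,\cv(N)$ from $\prod_jP_{V|U=U_j}$. Let $\omega$ denote all these choices. The set
\[
\Q_\omega=\{\xv\in\K^n:\ \min_k d(\xv,\cv(k))\le\delta\}
\]
is an $(n,R,\delta)$-class.

For fixed $\omega$, consider two experiments. Under $P_\omega$, the sequence $V^n$ is drawn uniformly from the list of codewords. Under $P'_\omega$, it is drawn afresh from $\prod_jP_{V|U=U_j}$. In both, the $X_j$ are then drawn independently from $P_{X|U=U_j,V=V_j}$, and $O_j$ and $W_j$ are formed using independent copies of $(A,Z,S)$. After averaging over $\omega$, the tuples $(U_j,V_j,X_j,W_j)$ are i.i.d.\ copies of $(U,V,X,W)$ in both experiments.

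\emph{2) Soft covering.} We include the standard argument \cite{Cuff}. Let $\mathrm{TV}_\omega$ be the total variation distance between the two laws of $W^n$. By Bayes' rule, the density of the first law with respect to the second is
\[
\Lambda=\frac1N\sum_{k=1}^N\e^{\imath(\cv(k),W^n)},\qquad \imath(v^n,w^n)=\sum_{j=1}^n\ln\frac{P_{V|W,U}(v_j|w_j,U_j)}{P_{V|U}(v_j|U_j)}.
\]
Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ collects the terms with $\imath\le nR'$. Let $\omega$ be random and let $W^n$ follow $P'_\omega$. Given $(U^n,W^n)$, the codewords are still i.i.d., the mean of $\Lambda$ is $1$, and the variance of $\Lambda_1$ is at most $\e^{nR'}/N$. Also, $\E\Lambda_2=\Pr(\imath(V^n,W^n)>nR')$, computed for i.i.d.\ copies of $(U,V,W)$. Hence
\[
\E\,\mathrm{TV}_\omega=\tfrac12\E|\Lambda-1|\le\tfrac12\sqrt{\e^{nR'}/N}+\Pr\big(\imath(V^n,W^n)>nR'\big).
\]
The summands of $\imath$ are bounded above, because $U$ and $V$ take finitely many values, and their mean is $I(V;W|U)<R'$. By the Chernoff bound, $\E\,\mathrm{TV}_\omega$ is negligible.

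Let $g(o,u)=\E[\ell(X,\E[X|O,U])\mid O=o,U=u]$, so that $\E\,g(O,U)=M$. By Hoeffding's inequality, the means over $\omega$ of
\[
P_\omega(X^n\notin\Q_\omega)\qquad\text{and}\qquad P'_\omega\Big(\frac1n\sum_{j=1}^ng(O_j,U_j)<M-\frac\epsilon4\Big)
\]
are negligible. Fix an $\omega$ for which the sum of these two probabilities and $\mathrm{TV}_\omega$ is at most its mean.

\emph{3) Evaluating a recovery map.} Let $\hat\xv$ be any recovery map. We may assume that it takes values in $\K^n$, since clipping can only help it. Define
\[
T=\frac1n\sum_{j=1}^n\frac{S_j}{\eta}\,\ell(X_j,\hat x_j).
\]
Under $P'_\omega$ and given $O^n$, the summands are independent, lie in $[0,\rho^2/\eta]$, and have means at least $g(O_j,U_j)$. By Hoeffding's inequality and the choice of $\omega$, $P'_\omega(T<M-\epsilon/2)$ is negligible. Since $T$ is a function of $W^n$, $P_\omega(T<M-\epsilon/2)$ is negligible too.

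Under $P_\omega$, the $S_j$ are independent of $(X^n,O^n)$. Another use of Hoeffding's inequality shows that $P_\omega(T\ge d(X^n,\hat\xv)+\epsilon/4)$ is negligible. Outside these two events,
\[
d(X^n,\hat\xv)>M-3\epsilon/4\ge\Delta(R,\delta)-\epsilon.
\]
For large $n$, the event $X^n\in\Q_\omega$ has probability at least $1/2$, so the exceptional probability remains negligible after conditioning on it. As $X^n$ is independent of the masks and the noise, some fixed $\xv\in\Q_\omega$ has the required property. \qed

\subsection{Proof of Theorem \ref{thm:csp}}\label{pf:csp}
We keep the union bound of \cite{JM,JY}, but control the lower tail through its exact Laplace transform. For a fixed $\cv\in\C$,
\[
\frac1{nB}\|\Hm(\xv-\cv)\|^2\quad\text{has the law of}\quad\frac{\rho^2}{n}\sum_{j=1}^nw_jG_j^2,
\]
where $w_j=\ell(x_j,c_j)/\rho^2\in[0,1]$ and the $G_j$ are i.i.d.\ $\mathcal N(0,1)$.

Let $\tilde\xv\in\C$ satisfy $d(\xv,\tilde\xv)\le\delta$. For this codeword, $\sum_jw_j^2\le\sum_jw_j\le n\delta/\rho^2$. By Lemma \ref{lem:chaos}, with probability at least $1-\e^{-nt}$,
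\[
\frac1{nB}\|\Hm(\xv-\tilde\xv)\|^2\le\delta+2\rho\sqrt{\delta t}+2\rho^2t\le(\sqrt\delta+\rho\sqrt{2t})^2.
\]
By \eqref{eq:csp}, $\|\Hm(\xv-\hat\xv)\|\le\|\Hm(\xv-\tilde\xv)\|+2\|\zv\|$. On the above event, therefore, $\|\Hm(\xv-\hat\xv)\|^2\le nB\delta_t$.

Now let $\cv\in\C$ satisfy $d(\xv,\cv)>\Psi(R+t,\delta_t)$. Choose $s>0$ with $d(\xv,\cv)\ln(1+s)>s\delta_t+2\rho^2(R+t)$. Concavity gives $\ln(1+sw_j)\ge w_j\ln(1+s)$. By Markov's inequality,
\begin{align*}
\Pr\big(\|\Hm(\xv-\cv)\|^2\le nB\delta_t\big)&\le\e^{ns\delta_t/(2\rho^2)}\prod_{j=1}^n(1+sw_j)^{-1/2}\\
&\le\exp\Big(\frac{n}{2\rho^2}\big(s\delta_t-d(\xv,\cv)\ln(1+s)\big)\Big)\le\e^{-n(R+t)}.
\end{align*}
There are at most $\e^{nR}$ such codewords, and a union bound finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:order}}\label{pf:order}
In the noiseless Gaussian model, Theorem \ref{thm:csp} and part ii) of Theorem \ref{thm:main} imply $\Delta(R,\delta)\le\Psi(R+t,\delta_t)$ for every $t>0$. Letting $t\to0$ for each fixed $s$ gives $\Delta\le\Psi$. The choice $s=1+\rho^2R/\delta$ gives $\min\{\rho^2,\Psi\}\le3\Phi$.

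For the lower bound, let $b=\lfloor B/2\rfloor$, so that $1/3\le b/B\le1/2$. Let $\xi=(\xi_1,\xi_2)$ be uniform on $[-\rho/2,\rho/2]^2$. Let $X$ have $b$ coordinates equal to $\xi_1$, another $b$ equal to $\xi_2$, and any remaining coordinate equal to $0$. Partition the square into $k\times k$ equal cells, and form $V$ in the same way from the center of the cell containing $\xi$. Then $I(V;O)\le2\ln k$ and $\E\,\ell(X,V)\le\rho^2/(12k^2)$.

Given $(A,Z)$, the observation depends on $\xi$ only through $\langle\theta,\xi\rangle$, for some unit vector $\theta\in\mathbb{R}^2$. This projection has variance $\rho^2/12$, and $\xi$ has differential entropy $2\ln\rho$. The conditional differential entropy of the orthogonal component is thus at least $h_0=2\ln\rho-\frac12\ln(2\pi\e\rho^2/12)$. Every estimate of that component has mean squared error at least
\[
\frac{\e^{2h_0}}{2\pi\e}=\frac{12\rho^2}{(2\pi\e)^2}>\frac{\rho^2}{25}.
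\]
Hence $\mmse(X|O)\ge\rho^2/75$. By \eqref{eq:share}, for every integer $k\ge1$,
\begin{equation}\label{eq:k}
\Delta(R,\delta)\ge\frac1{75}\min\Big\{\rho^2,\ 12k^2\delta,\ \frac{\rho^2R}{2\ln k}\Big\}.
\end{equation}

Put $u=\rho^2R/\delta$. The function $(1+u)/\ln(2+u)$ is increasing. If $u\le12$, then $\Phi\le\min\{\rho^2,5\delta\}$, and $k=1$ gives $\Delta\ge\Phi/75$. If $u>12$, take $k=\lfloor\sqrt u\rfloor$. Then $12k^2\delta\ge3\rho^2R$ and $2\ln k\le\ln u$. The minimum in \eqref{eq:k} is therefore at least $\min\{\rho^2,\rho^2R/\ln u\}\ge\frac{12}{13}\Phi$, and $\Delta\ge\Phi/82$. \qed

\subsection{Proof of Theorem \ref{thm:hires}}\label{pf:hires}
By scaling, assume that $\rho=1$. The constant $C$ depends only on $B$ and may change from line to line.

\emph{1) Lower bound on $\Delta$.} Take any $X$ in $\K$ and $0<\eta<1$. Let $\Xi$ be independent and uniform on $\K$, put $X_\eta=(1-\eta)X+\eta\Xi$, and let $O_\eta$ be the observation of $X_\eta$. Revealing $\Xi$ shows that
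\[
\mmse(X_\eta|O_\eta)\ge(1-\eta)^2\mmse(X|O).
\]
Given $A$, the measurement lies in an interval of length $\|A\|_1$. Given $X$ as well, it is a shifted sum of independent uniform variables, one of which has range $\eta\|A\|_\infty$. Comparing differential entropies,
\begin{equation}\label{eq:smooth}
I(X;O_\eta)\le\E\ln\frac{\|A\|_1}{\eta\|A\|_\infty}\le\ln\frac B\eta.
\end{equation}
Choose $\eta=\sqrt\delta/2$, and let $V\in\K$ be a finite-valued function of $X$ with $\|V-X\|_\infty\le\eta$. Then $\ell(X_\eta,V)\le\delta$ and $I(V;O_\eta)\le L/2+\ln(2B)$. Apply \eqref{eq:share} to $(V,X_\eta)$ and take the supremum over $X$:
\[
\Delta(R,\delta)\ge(1-\eta)^2\Delta_{\max}\min\Big\{1,\frac{2R}{L+2\ln(2B)}\Big\}\ge\Delta_{\max}\min\Big\{1,\frac{2R}L\Big\}-\frac CL.
\]

\emph{2) Upper bound on $\Delta$.} Put $\theta=A/\|A\|$ and $Y=\langle\theta,X\rangle$. Both are functions of $O$. Since $\theta$ is uniform on the sphere,
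\begin{equation}\label{eq:ball}
\Pr(|\langle\theta,u\rangle|\le t)\le Ct/\|u\|\qquad\text{for all }u\ne0,\ t>0.
\end{equation}
Choose an integer $N$ such that $s_0=2^{-N}$ satisfies $\sqrt\delta\le s_0<2\sqrt\delta$. Then $1\le N\le L$. Consider the nested partitions of $\K$ into dyadic cubes of sides $1,\frac12,\ldots,s_0$.

Fix an admissible pair, and let $\nu$ be the law of $X$. Call a dyadic cube of side $s$ \emph{heavy} if its $\nu$-mass is at least $Ls$. The maximal heavy cubes are disjoint, so their sides $s_1,s_2,\ldots$ sum to at most $1/L$. Let $a_1,a_2,\ldots$ be their centers and $\mathcal S$ their union. Put $p=\Pr(X\notin\mathcal S)$. If $p>0$, let $\nu'$ be the law of $X$ given $X\notin\mathcal S$. We claim that
\begin{align}
\mmse(X|O)&\le p\,\Delta_{\max}+C/L,\label{eq:claim1}\\
I(V;O)&\ge pL/2-C\ln L-\E\|X-V\|/s_0.\label{eq:claim2}
\end{align}

To prove \eqref{eq:claim1}, use the following estimator. If the hyperplane $\{x':\langle\theta,x'\rangle=Y\}$ meets a maximal heavy cube, output the center of the first such cube. Otherwise, output the conditional mean computed under the prior $\nu'$. The second case occurs only if $X\notin\mathcal S$, so it contributes at most $p\Delta_{\max}$ to the expected loss. Given $X=x$, the hyperplane meets cube $i$ only if $|\langle\theta,x-a_i\rangle|\le\sqrt B s_i/2$. By \eqref{eq:ball}, the first case contributes at most
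\[
\sum_{i\ge1:\,a_i\ne x}\frac{Cs_i}{\|x-a_i\|}\,\ell(x,a_i)\le C\sum_{i\ge1}s_i\le\frac CL.
\]

To prove \eqref{eq:claim2}, we may assume that $p>0$. Let $J=\lfloor Y/s_0\rfloor$, so that $I(V;O)\ge H(J|\theta)-H(J|V,\theta)$. The integer $J'=J-\lfloor\langle\theta,V\rangle/s_0\rfloor$ satisfies $|J'|\le1+\|X-V\|/s_0$. Comparison with the distribution on $\mathbb{Z}$ proportional to $\e^{-|k|}$ gives
\[
H(J|V,\theta)\le H(J')\le1+\E|J'|\le2+\E\|X-V\|/s_0.
\]
Next, a dyadic cube of side $s\ge s_0$ has $\nu'$-mass at most $Ls/p$, since heavy cubes have $\nu'$-mass zero. A ball of radius $s$ meets at most $3^B$ of these cubes. Independent samples $X',X''$ from $\nu'$ therefore satisfy $\Pr(\|X'-X''\|\le s)\le CLs/p$. Splitting according to the dyadic scale of $\|X'-X''\|$ and using \eqref{eq:ball},
\[
\Pr\big(|\langle\theta,X'-X''\rangle|\le s_0\big)\le\frac{CLs_0}{p}+\sum_{k=0}^{N-1}\frac{Cs_0}{2^{-k-1}}\cdot\frac{CL2^{-k}}{p}+Cs_0\le\frac{CL^2s_0}{p}.
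\]
Entropy is at least the negative logarithm of the collision probability. Combined with Jensen's inequality over $\theta$, this gives
\[
H(J|\theta)\ge p\,H(J|\theta,X\notin\mathcal S)\ge p\ln\frac{p}{CL^2s_0}\ge\frac{pL}2-C\ln L,
\]
and \eqref{eq:claim2} follows.

Now take a triple that is feasible in \eqref{eq:Delta}. Apply \eqref{eq:claim1} and \eqref{eq:claim2} given each value of $U$, and let $\bar p$ be the average of the resulting values of $p$. Since $\E\|X-V\|\le\sqrt{B\delta}\le\sqrt Bs_0$, \eqref{eq:claim2} gives $\bar p\le\min\{1,2R/L\}+C\ln L/L$. The upper bound then follows from \eqref{eq:claim1}.

\emph{3) Bounds on $\Delta_{\max}$.} The estimate $Y\theta$ has expected loss $(1-1/B)\E\|X\|^2/B\le(1-1/B)/4$. The bound $\Delta_{\max}\ge1/75$ was shown in Section \ref{pf:order}. For the remaining bound, let $X$ be uniform on the vertices of $\K$, and take $\eta=1/B$. The coordinates $X(i)$ are independent, so \eqref{eq:smooth} gives $\sum_iI(X(i);O_\eta)\le2\ln B$. By Pinsker's inequality, $\E[(\E[X(i)|O_\eta])^2]\le I(X(i);O_\eta)/2$. Thus $\mmse(X|O_\eta)\ge\frac14-\frac{\ln B}B$. Replacing the target $X$ by $X_\eta$ changes the loss of a $\K$-valued estimate by at most $2/B$. \qed

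\subsection{Proof of Theorem \ref{thm:binary}}\label{pf:binary}
For the lower bound, let $V=X$ be uniform on the vertices of $\K$. If $A$ has $k$ ones, the measurement $Y=\langle A,X\rangle$ takes $k+1$ values, so $I(V;O)\le\ln(B+1)$. For $k\ge1$, symmetry gives $\E[X|O]=YA/k$, whose squared norm has mean $\rho^2/4$. For $k=0$, $\E[X|O]=0$. Hence $\mmse(X|O)\ge\frac{\rho^2}4(1-\frac1B)$, and \eqref{eq:share} applies.

The claimed upper bound is concave and nondecreasing in $(R,\delta)$. It is therefore enough to consider an admissible pair with $I(V;O)\le R$ and $\E\,\ell(X,V)\le\delta$. Let $V'$ be an independent copy of $V$, and put
\[
\bar x(v)=\E[X|V=v],\qquad u=\bar x(V)-\bar x(V'),\qquad \Gamma=\frac{\E\|u\|^2}{2B},\qquad q=p(1-p).
\]
By the law of total variance, $\mmse(X|O)\le\mmse(X|V)+\Gamma\le\delta+\Gamma$. It remains to bound $\Gamma$.

Given $(A,V,V')$, let $F$ and $F'$ be the conditional laws of the measurement that correspond to $V$ and $V'$. Their means differ by $\langle A,u\rangle$. Denote their variances by $\sigma^2$ and $\sigma'^2$, and let $\mathsf h^2=\int(\sqrt{dF}-\sqrt{dF'})^2$. Apply the Cauchy--Schwarz inequality to $\int(y-y_0)(dF-dF')$, where $y_0$ is the midpoint of the two means. This gives
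\begin{equation}\label{eq:hell}
\langle A,u\rangle^2\le\mathsf h^2\big(\langle A,u\rangle^2+2\sigma^2+2\sigma'^2\big).
\end{equation}
Given $A$, the roots $\sqrt{dF}$ and $\sqrt{dF'}$ are i.i.d.\ vectors in a Hilbert space. Let $\bar F$ be the law of the measurement given $A$ alone. Since squared Hellinger distance is at most relative entropy,
\[
\E\,\mathsf h^2\le2\,\E\int\big(\sqrt{dF}-\sqrt{d\bar F}\big)^2\le2I(V;O)\le2R.
\]
The largest eigenvalue of $\E[AA^\top]$ is $q+Bp^2=q\kappa$, so $\E\sigma^2=\E\sigma'^2\le q\kappa B\delta$.

For fixed $u$, let $N(u)=\E_A|\langle A,u\rangle|$. If $A'$ is an independent copy of $A$, the entries of $A-A'$ are distributed as independent signs multiplied by independent $\mathrm{Bern}(2q)$ variables. Khintchine's inequality \cite{Szarek} states that $\E|\langle\varepsilon,u\rangle|\ge\|u\|/\sqrt2$ for a uniform sign vector $\varepsilon$. Together with Jensen's inequality, it gives
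\[
N(u)\ge\tfrac12\E|\langle A-A',u\rangle|\ge\frac{q\|u\|}{\sqrt2},\qquad
\E_A\langle A,u\rangle^2\le N(u)^2+q\|u\|^2\le\frac{9}{4q}N(u)^2.
\]
Let $g=\|u\|^2/N(u)$, with $g=0$ if $u=0$. Then $\E[g|\langle A,u\rangle|]=2B\Gamma$. Also, $\|u\|^2\le B\rho^2$ and $g^2\le2B\rho^2/q^2$. By \eqref{eq:hell} and the Cauchy--Schwarz inequality,
\begin{align*}
(2B\Gamma)^2&\le2R\;\E\big[g^2\big(\langle A,u\rangle^2+2\sigma^2+2\sigma'^2\big)\big]\\
&\le2R\Big(\frac{9}{4q}\,B\rho^2\cdot2B\Gamma+\frac{2B\rho^2}{q^2}\cdot4q\kappa B\delta\Big).
\end{align*}
That is, $\Gamma^2\le\frac94a\Gamma+4\kappa\delta a$, which implies $\Gamma\le\frac94a+2\sqrt{\kappa\delta a}$. \qed

\subsection{Proof of Theorem \ref{thm:pgd}}\label{pf:pgd}
Fix $\tilde\xv\in\C$ with $d(\xv,\tilde\xv)\le\delta$. Consider the pairs $\uv=\cv-\tilde\xv$ and $\vv=\xv-\cv'$, where $\cv\in\C$ and $\cv'\in\C\cup\{0\}$. There are at most $2\e^{2nR}$ of them. For each pair,
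\[
\langle\Hm\uv,\Hm\vv\rangle-\langle\uv,\vv\rangle=\sum_{j=1}^n\big(A_j^\top\Mm_jA_j-\operatorname{tr}\Mm_j\big),\qquad\Mm_j=\tfrac12(u_jv_j^\top+v_ju_j^\top).
\]
Since $\|u_j\|,\|v_j\|\le\rho\sqrt B$, the block diagonal matrix with blocks $\Mm_j$ has Frobenius norm at most $\rho\sqrt B\|\uv\|$ and operator norm at most $B\rho^2$. Put $b=\rho\sqrt{2R+t}$, and apply Lemma \ref{lem:chaos} with $\tau=n(2R+t)$. With probability at least $1-2\e^{-nt}$, all pairs satisfy
\begin{equation}\label{eq:bilinear}
\frac{\langle\Hm\uv,\Hm\vv\rangle-\langle\uv,\vv\rangle}{nB}\le\frac{2b\|\uv\|}{\sqrt{nB}}+2b^2.
\end{equation}

On this event, fix $k\ge0$ and take $\uv=\xv^{k+1}-\tilde\xv$ and $\vv=\xv-\xv^k$. Then $\sv^{k+1}-\xv=\Hm^\top\Hm\vv-\vv$. Expanding $\|\sv^{k+1}-\xv^{k+1}\|^2\le\|\sv^{k+1}-\tilde\xv\|^2$ around $\xv$ gives
\[
\|\xv-\xv^{k+1}\|^2\le nB\delta+2\langle\sv^{k+1}-\xv,\uv\rangle.
\]
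Let $e_{k+1}=\sqrt{d(\xv,\xv^{k+1})}$. By \eqref{eq:bilinear} and the triangle inequality,
\[
e_{k+1}^2\le\delta+4b(e_{k+1}+\sqrt\delta)+4b^2.
\]
Hence $(e_{k+1}-2b)^2\le(\sqrt\delta+\sqrt8\,b)^2$, and so $e_{k+1}\le\sqrt\delta+5b$. \qed

\section{Conclusions}\label{sec:end}
For masks and noise that are i.i.d.\ across pixels, the best distortion that a compression code can guarantee in snapshot CS is the single-letter function \eqref{eq:Delta}. With noiseless Gaussian masks, its order is given by \eqref{eq:Phi}, and its high-resolution limit is $\min\{1,B\alpha\}\Delta_{\max}$.

Several questions remain open. We have no closed form for $\Delta$ at finite resolution. Masks that are dependent across pixels, such as shifted copies of one pattern, fall outside Assumption \ref{ass}. Finally, Algorithm \ref{alg} is not efficient, and we do not know whether a method that makes few calls to the code can achieve the logarithmic gain in \eqref{eq:Phi}.

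\begin{thebibliography}{99}
\bibitem{survey} X. Yuan, D. J. Brady, and A. K. Katsaggelos, ``Snapshot compressive imaging: Theory, algorithms, and applications,'' \emph{IEEE Signal Process. Mag.}, vol. 38, 2021.
\bibitem{JY} S. Jalali and X. Yuan, ``Snapshot compressed sensing: Performance bounds and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1808.03661.
\bibitem{JM} S. Jalali and A. Maleki, ``From compression to compressed sensing,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 40, 2016.
\bibitem{ZJ} M. Zhao and S. Jalali, ``Theoretical characterization of effect of masks in snapshot compressive imaging,'' arXiv:2501.06653.
\bibitem{ZCYJ} M. Zhao, X. Chen, X. Yuan, and S. Jalali, ``Untrained neural nets for snapshot compressive imaging: Theory and algorithms,'' arXiv:2406.03694.
\bibitem{ZJsat} M. Zhao and S. Jalali, ``Snapshot compressive imaging under saturation: Theory, mask design, and reconstruction,'' arXiv:2501.11869.
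\bibitem{YB} Y. Yang and A. Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol. 27, 1999.
\bibitem{LS} T. Lattimore and C. Szepesv\'ari, ``Exploration by optimisation in partial monitoring,'' arXiv:1907.05772.
\bibitem{LG} T. Lattimore and A. Gy\"orgy, ``Mirror descent and the information ratio,'' arXiv:2009.12228.
\bibitem{FRSS} D. J. Foster, A. Rakhlin, A. Sekhari, and K. Sridharan, ``On the complexity of adversarial decision making,'' arXiv:2206.13063.
\bibitem{Wyner} A. D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{Cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{PSS} M. Peleg, A. Sanderovich, and S. Shamai, ``On extrinsic information of good codes operating over discrete memoryless channels,'' arXiv:cs/0504028.
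\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{BGS} K. Bara\'nski, Y. Gutman, and A. \'Spiewak, ``A probabilistic Takens theorem,'' \emph{Nonlinearity}, vol. 33, 2020.
\bibitem{PVY} Y. Plan, R. Vershynin, and E. Yudovina, ``High-dimensional estimation with geometric constraints,'' \emph{Inf. Inference}, vol. 6, 2017.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{Fan} K. Fan, ``Minimax theorems,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 39, 1953.
\bibitem{Szarek} S. J. Szarek, ``On the best constants in the Khinchin inequality,'' \emph{Studia Math.}, vol. 58, 1976.
\end{thebibliography}
\end{document}
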